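\documentclass{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\res}{\mathrm{res}}
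\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Cohomology of the classical Banach--Lie algebras]{Continuous cohomology of the classical Banach--Lie algebras of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve in all degrees the problem, going back to de la Harpe, of calculating the continuous cohomology of the general linear, orthogonal and symplectic Banach--Lie algebras of Hilbert space operators. For the algebras attached to a separable normed ideal, the cohomology is given by invariant forms exactly when the ideal is the trace class or the ideal of compact operators. For every other such ideal, it is non-Hausdorff and has the dimension of the continuum in each degree at least two. The algebras of all bounded operators and their Calkin quotients are acyclic, and the restricted algebras have polynomial cohomology, generated by the bounded Chern character cocycles.
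\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cohomology of a finite-dimensional reductive Lie algebra is its algebra of invariant alternating forms \cite{CE}. The closest infinite-dimensional relatives of these algebras are the classical Banach--Lie algebras. They consist of the operators on a Hilbert space which lie in a given ideal and, in the orthogonal and symplectic cases, are skew for a bilinear form. De la Harpe studied them systematically in \cite{dlH72}. The last chapter of that book determines the cohomology of the algebras of finite rank operators and leaves open the corresponding problem for the Banach--Lie algebras: what is their continuous cohomology, and is it still given by invariant forms?

Degree two is well understood, since it classifies central extensions. De la Harpe proved its vanishing for the algebra of all bounded operators \cite{dlH79}. Neeb calculated it for the Schatten ideals~$\cS_p$, where it is large for~$1<p<\infty$, and for the restricted algebras of loop group theory \cite{Neeb}. To our knowledge, the higher degrees have remained open.

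On the algebraic side, Loday, Quillen and Tsygan calculated the homology of matrix Lie algebras over a unital ring by invariant theory \cite{LQ}, \cite{Tsygan}. Their theorem was extended to the other classical types in \cite{LP}, to nonunital rings in \cite{Hanlon}, and to completed tensor products by Miaskiwskyi \cite{Mias}. The last of these results concerns nuclear Fr\'echet algebras whose cyclic differential has closed range. It does not apply to operator algebras, which are not nuclear as topological vector spaces. We will also see that closed range fails for almost all the ideals in question.

In this paper we calculate the cohomology in every degree. For the general linear algebras, our results read
\begin{align*}
H_c^\bullet(\gl_{\cS_1})&=\Lambda(\theta_1,\theta_3,\theta_5,\dots), &
H_c^\bullet(\gl_{\cK})&=H_c^\bullet(\gl(\cH))=\C,\\
H_c^\bullet(\gl_{\cS_p})&=\Lambda(\theta_m: m\geq p\text{ odd})\oplus N^\bullet, &
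H_c^\bullet(\gl_{\res,\cS_p})&=\C[c_m: m\geq p\text{ even}].
\end{align*}
Here~$\cK$ denotes the compact operators, and~$\theta_m$ and~$c_m$ are alternated traces of degree~$m$. The space~$N^k$ is a weak closure of zero; for~$1<p<\infty$ it has dimension~$2^{\aleph_0}$ in every degree~$k\geq2$. We treat the three classical types and all separable normed ideals together.

Section~\ref{sec:prelim} fixes notation and records a quantitative form of averaging over compact groups. In Section~\ref{sec:ideals} we treat operator ideals, the main result being Theorem~\ref{thm:main}. Section~\ref{sec:bounded} combines stability for matrix algebras with a norm estimate to prove the vanishing Theorem~\ref{thm:dyadic}, which also covers operators on~$\ell^p$ and all properly infinite von Neumann algebras. This is applied to the restricted algebras in Theorem~\ref{thm:res}. After some comments in Section~\ref{sec:comments}, we give the proof for the trace class in Section~\ref{sec:trace}. The finite-dimensional results that we use are stated in Appendix~\ref{app}.

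Analogous calculations for generalized Jacobi matrices are due to Feigin and Tsygan \cite{FT}. First cohomology groups of the Schatten unitary groups, with nontrivial coefficients, are studied in \cite{HN}.

\section{Operator ideals and continuous Lie algebra cohomology}
\label{sec:prelim}

\subsection{Preliminaries and definitions}

All vector spaces are complex unless we say otherwise.

\begin{definition}
Let~$\fg$ be a Banach--Lie algebra and~$V$ a Banach space with a bounded action~$\fg\times V\to V$. We write~$C^k(\fg;V)$ for the Banach space of bounded alternating~$k$-linear maps~$\fg^k\to V$, with the differential
\begin{align*}
d\omega(x_0,\dots,x_k)={}&\sum_i(-1)^i x_i\cdot\omega(x_0,\dots,\hat x_i,\dots,x_k)\\
&+\sum_{i<j}(-1)^{i+j}\omega([x_i,x_j],x_0,\dots,\hat x_i,\dots,\hat x_j,\dots,x_k).
\end{align*}
The \emph{continuous cohomology}~$H_c^\bullet(\fg;V)$ is the kernel of~$d$ modulo its image; no closure is taken. We omit~$V$ if it is the trivial module~$\C$.
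\end{definition}

Let~$\cH$ be the Hilbert space with orthonormal basis~$e_i$, $i\in\mathbb Z\setminus\{0\}$. Let~$P_n$ be the projection onto~$\cH_n:=\operatorname{span}\{e_i:|i|\leq n\}$. Define bilinear forms~$b_\pm$ by
\[
b_\pm(e_i,e_{-i})=1,\qquad b_\pm(e_{-i},e_i)=\pm1\qquad(i>0),
\]
all other pairings being zero. The adjoint with respect to~$b_\pm$ is a linear anti-automorphism~$\tau$ of~$B(\cH)$ which preserves singular values.

\begin{definition}
We let~$\fg(\cH)$ denote one of the following Lie algebras:
\begin{itemize}
\item[i)] in the \emph{linear type}, $\gl(\cH):=B(\cH)$;
\item[ii)] in the \emph{orthogonal} and \emph{symplectic types}, $\{x\in B(\cH):\tau x=-x\}$, formed with~$b_+$ and~$b_-$ respectively.
\end{itemize}
Set~$\fg_n:=P_n\fg(\cH)P_n$ and~$\fg_\infty:=\bigcup_n\fg_n$. An integer~$m\geq1$ is \emph{admissible} if it is odd in the linear type, and if~$m\equiv3\bmod4$ in the other two types.
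\end{definition}

Thus~$\fg_n$ is~$\gl_{2n}$, $\mathfrak{so}_{2n}$ or~$\mathfrak{sp}_{2n}$. Its skew-Hermitian elements generate a compact connected group~$G_n$ of unitaries of~$\cH$, isomorphic to~$U(2n)$, $SO(2n)$ or~$Sp(n)$. By conjugation into a maximal torus, every element of~$G_n$ is the exponential of a skew-Hermitian element of~$\fg_n$ of operator norm at most~$\pi$.

\begin{definition}
A \emph{separable normed ideal}~$J$ is the completion of the finite rank operators in a unitarily invariant norm~$\|\cdot\|_J$ for which rank one projections have norm one. We set~$\fg_J:=\fg(\cH)\cap J$, and denote by~$\varphi(n)$ the norm of a projection of rank~$n$.
\end{definition}

The basic examples are the Schatten ideals~$\cS_p$ for~$1\leq p<\infty$ and the ideal~$\cK$ of compact operators. We refer to \cite[Chapters II and III]{GK} for the following facts. The space~$J$ is an ideal of compact operators, $\|axb\|_J\leq\|a\|\|x\|_J\|b\|$, and~$P_nxP_n\to x$ for every~$x\in J$. Hence~$\fg_J$ is a Banach--Lie algebra in which~$\fg_\infty$ is dense. If~$\mu_1(x)\geq\mu_2(x)\geq\dots$ are the singular values of~$x$, and~$D$ is a contraction of rank at most~$n$, then
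\begin{equation}\label{eq:horn}
|\tr(Dx)|\leq\sum_{i\leq n}\mu_i(x),\qquad
\sum_{i\leq n}\mu_i(xy)\leq\sum_{i\leq n}\mu_i(x)\mu_i(y).
\end{equation}
Averaging~$\diag(\mu_1(x),\dots,\mu_n(x))$ over cyclic permutations gives
\begin{equation}\label{eq:fund}
\varphi(n)\mu_n(x)\leq\frac{\varphi(n)}{n}\sum_{i\leq n}\mu_i(x)\leq\|x\|_J.
\end{equation}

\begin{remark}\label{rem:extreme}
The sequence~$\varphi(n)$ is nondecreasing, and~\eqref{eq:fund}, applied to projections, shows that~$\varphi(n)/n$ is nonincreasing. If~$\varphi$ is bounded, then~$J=\cK$. If~$\varphi(n)/n$ does not tend to zero, then~$J=\cS_1$ by~\eqref{eq:fund}. In both cases the norm is equivalent to the usual one.
\end{remark}

\subsection{Averaging over compact groups}

Let~$W$ be a Banach space with trivial~$\fg$-action and~$\omega\in C^k(\fg;W)$ a cocycle. Suppose that~$\alpha_t$ is a smooth path of automorphisms of~$\fg$ with~$\alpha_0=\id$ and~$\dot\alpha_t=\alpha_t\circ\ad a_t$, where~$a_t$ is a continuous path in~$\fg$. Cartan's formula gives
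\begin{equation}\label{eq:cartan}
\omega-\alpha_1^*\omega=d\int_0^1\iota_{a_t}\alpha_t^*\omega\,dt,
\end{equation}
where~$\iota_a$ inserts~$a$ as the first argument. The next lemma is the averaging argument of \cite{CE}, with attention to norms.

\begin{lemma}\label{lem:average}
Let~$G$ be a compact connected Lie group whose Lie algebra is a real subalgebra of~$\fg$. Suppose that~$G$ acts on~$\fg$, with~$\exp a$ acting as~$e^{\ad a}$. Set~$\Av\omega:=\int_Gg^*\omega\,dg$.
\begin{itemize}
\item[i)] The inclusion~$C^\bullet(\fg;W)^G\subset C^\bullet(\fg;W)$ is a quasi-isomorphism, and~$\Av$ induces its inverse.
\item[ii)] Suppose that the action is isometric and that every element of~$G$ has a logarithm of norm at most~$R$. Then for every cocycle~$\omega$ we have~$\omega-\Av\omega=d\beta$ with~$\|\beta\|\leq R\|\omega\|$.
\end{itemize}
\end{lemma}

\begin{proof}
The exponential map sends some closed ball of radius~$R$ onto~$G$. Choose a Borel section~$\log$ with values in that ball. By~\eqref{eq:cartan}, a cocycle~$\omega$ satisfies~$\omega-\Av\omega=d\beta$ for
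\[
\beta:=\int_G\int_0^1\iota_{\log g}\bigl(e^{t\ad\log g}\bigr)^*\omega\,dt\,dg.
\]
This gives ii). It also gives i), since~$\Av$ is a chain map which projects onto the invariant cochains.
\end{proof}

\section{The classical Lie algebras of an operator ideal}
\label{sec:ideals}

Throughout this section, $J$ is a separable normed ideal.

\subsection{Bounded invariant forms}

By Proposition~\ref{prop:classical}, the invariant alternating forms on~$\fg_\infty$ make up the exterior algebra~$I^\bullet$ on the forms
\[
\theta_m(x_1,\dots,x_m):=\sum_{\sigma\in\Sigma_m}\sgn(\sigma)\tr(x_{\sigma(1)}\cdots x_{\sigma(m)}),\qquad m\text{ admissible}.
\]
Let~$I_J^\bullet\subset I^\bullet$ consist of the forms which are bounded for~$\|\cdot\|_J$. These extend to cocycles on~$\fg_J$. For the Schatten ideals, compare \cite[Chapter IV]{dlH72}.

\begin{proposition}\label{prop:invariants}
We have~$I_J^\bullet=\Lambda(\theta_m: m\text{ admissible},\ J\subset\cS_m)$. In particular, $I_\cK^\bullet=\C$.
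\end{proposition}

\begin{proof}
The maps~$e_{\pm i}\mapsto e_{\pm(2i-1)}$ and~$e_{\pm i}\mapsto e_{\pm2i}$ define a bounded block sum homomorphism~$\fg_\infty\oplus\fg_\infty\to\fg_\infty$. Pullback along it is the coproduct~$\Delta$ on~$I^\bullet$ with~$\Delta\theta_m=\theta_m\otimes1+1\otimes\theta_m$.

Let~$\omega\in I_J^\bullet$. If we fix the arguments of~$\Delta\omega$ in one summand, we obtain a bounded form on the other. Hence
\[
\Delta\omega\in(I_J^\bullet\otimes I^\bullet)\cap(I^\bullet\otimes I_J^\bullet)=I_J^\bullet\otimes I_J^\bullet.
\]
So~$I_J^\bullet$ is a connected graded cocommutative Hopf algebra. By the Milnor--Moore theorem \cite{MM}, it is generated by its primitive elements, that is, by the bounded~$\theta_m$.

If~$J\subset\cS_m$, the inclusion is continuous by the closed graph theorem, and~$\theta_m$ is bounded by H\"older's inequality. Conversely, let~$\theta_m$ be bounded, and choose~$x_1,\dots,x_m\in\fg_n$ with~$\theta_m(x_1,\dots,x_m)=1$. For a finite sequence~$a=(a_r)$ of nonnegative numbers, let~$X_i:=\bigoplus_ra_rx_i$. Then
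\[
\theta_m(X_1,\dots,X_m)=\sum_ra_r^m,\qquad \|X_i\|_J\leq2n\|x_i\|\,\|\diag(a)\|_J.
\]
Thus~$\|\cdot\|_J$ dominates a multiple of the norm of~$\cS_m$, and~$J\subset\cS_m$.
\end{proof}

\begin{definition}
Let~$N_J^k\subset H_c^k(\fg_J)$ be the space of classes which restrict to zero in~$H^k(\fg_n)$ for every~$n$.
\end{definition}

\begin{proposition}\label{prop:split}
We have~$H_c^k(\fg_J)=I_J^k\oplus N_J^k$. The class of a cocycle lies in~$N_J^k$ if and only if the cocycle is the pointwise limit of a bounded sequence of coboundaries. Moreover, $N_\cK^k=0$ for all~$k$.
\end{proposition}

\begin{proof}
The sum is direct, because a nonzero invariant form on~$\fg_n$ is not a coboundary. Let~$\omega$ be a cocycle and~$\Av_n\omega$ its average under conjugation by~$G_n$. This action is isometric, so~$\|\Av_n\omega\|\leq\|\omega\|$. By Lemma~\ref{lem:average}, we can write~$\omega-\Av_n\omega=d\beta_n$.

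For~$n\geq l$, the restriction of~$\Av_n\omega$ to~$\fg_l$ is the unique invariant form cohomologous to~$\omega|_{\fg_l}$, and so does not depend on~$n$. Hence~$\Av_n\omega$ converges pointwise to some~$\alpha\in I_J^k$, and~$\omega-\alpha$ is the pointwise limit of the bounded sequence~$d\beta_n$. Any such limit restricts to a coboundary on the finite-dimensional algebra~$\fg_l$. This proves the first two statements.

If~$J=\cK$, we may take~$\|\beta_n\|\leq\pi\|\omega\|$ by Lemma~\ref{lem:average} ii). The~$\beta_n$ then have a pointwise cluster point~$\beta$, which is bounded and satisfies~$\omega-\alpha=d\beta$.
\end{proof}

For~$J\neq\cK$, the logarithms in~$G_n$ are not uniformly bounded, so the last step is unavailable. For the trace class, its conclusion holds for a different reason. We postpone the proof to Section~\ref{sec:trace}.

\begin{theorem}\label{thm:trace}
The restriction~$H_c^k(\fg_{\cS_1})\to H^k(\fg_n)$ is injective for~$k\leq2n-2$. In particular, $N_{\cS_1}^k=0$ for all~$k$.
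\end{theorem}

\subsection{Failure of closed range}

Set
\[
\sigma(n):=\sum_{i\leq n}\varphi(i)^{-2},\qquad\delta(n):=\frac{\varphi(n)}{n}\,\sigma(n).
\]

\begin{lemma}\label{lem:delta}
If~$J\neq\cK$ and~$J\neq\cS_1$, then~$\liminf_n\delta(2n)=0$.
\end{lemma}

\begin{proof}
We have~$\sigma(n+1)\leq2\sigma(n)$ and therefore~$\delta(n+1)\leq2\delta(n)$. So it is enough to show that~$\liminf_n\delta(n)=0$. Suppose instead that~$\delta(n)\geq c>0$ for all~$n$. Then~$\sigma(n)\geq cn/\varphi(n)$, which tends to infinity by Remark~\ref{rem:extreme}. The same inequality gives
\[
\frac1{\sigma(n-1)}-\frac1{\sigma(n)}=\frac{\varphi(n)^{-2}}{\sigma(n-1)\sigma(n)}\leq\frac{\sigma(n)}{c^2n^2\sigma(n-1)}\leq\frac{2}{c^2n^2}.
\]
Summing over~$n>l$, we find~$\sigma(l)\geq c^2l/2$. But~$\varphi(i)\to\infty$ by Remark~\ref{rem:extreme}, so~$\sigma(l)/l\to0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:nonclosed}
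Let~$J\neq\cK$, $J\neq\cS_1$ and~$k\geq2$. Then~$H_c^k(\fg_J)$ contains~$2^{\aleph_0}$ linearly independent classes represented by norm limits of coboundaries.
\end{proposition}

\begin{proof}
Let~$S$ be a set of~$n$ positive integers. Let~$D_S\in\fg_\infty$ be the operator which sends~$e_{\pm i}$ to~$\pm e_{\pm i}$ for~$i\in S$ and annihilates the other basis vectors. Define
\[
x_S:=\frac{D_S}{\varphi(2n)},\qquad\ell_S(x):=\frac{\varphi(2n)}{2n}\tr(D_Sx).
\]
Then~$\|x_S\|_J=\ell_S(x_S)=1$, and~$\ell_S(x_{S'})=0$ if~$S'$ is disjoint from~$S$. By~\eqref{eq:horn} and~\eqref{eq:fund}, we have~$\|\ell_S\|\leq1$ and
\[
|\ell_S([x,y])|\leq2\,\frac{\varphi(2n)}{2n}\sum_{i\leq2n}\mu_i(x)\mu_i(y)\leq2\delta(2n)\|x\|_J\|y\|_J.
\]

By Lemma~\ref{lem:delta}, there are~$n_r\geq2$ with~$\delta(2n_r)\leq4^{-r}$. Choose pairwise disjoint sets~$S(r,i)$ of cardinality~$n_r$, for~$r\geq1$ and~$1\leq i\leq k-1$, and put
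\[
\beta_r:=\ell_{S(r,1)}\wedge\dots\wedge\ell_{S(r,k-1)},\qquad z_r:=(x_{S(r,1)},\dots,x_{S(r,k-1)}).
\]
Then~$\beta_r(z_r)=1$ and~$\beta_{r'}(z_r)=0$ for~$r'\neq r$. The Leibniz rule gives~$\|d\beta_r\|\leq C4^{-r}$, with~$C$ depending only on~$k$. So the series
\[
\omega_t:=\sum_rt^r\,d\beta_r,\qquad1<t<2,
\]
converge in norm. We claim that their classes are linearly independent.

Suppose that a finite combination~$\sum_t\lambda_t\omega_t$ equals~$d\gamma$ with~$\gamma$ bounded, and put~$a_r:=\sum_t\lambda_tt^r$. Only finitely many~$\beta_r$ are nonzero on each~$\fg_n$. Hence~$\kappa:=\gamma-\sum_ra_r\beta_r$ is a well-defined, possibly unbounded, cocycle on~$\fg_\infty$.

Let~$\fs\cong\fg_{n_r}$ be the subalgebra of operators supported on the span of the~$e_{\pm i}$ with~$i\in S(r,1)$. For~$y,y'\in\fs$, the only nonzero bracket among~$y,y',x_{S(r,2)},\dots,x_{S(r,k-1)}$ is~$[y,y']$. The cocycle identity therefore reads
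\[
\kappa([y,y'],x_{S(r,2)},\dots,x_{S(r,k-1)})=0.
\]
Since~$n_r\geq2$, the traceless element~$x_{S(r,1)}$ lies in~$[\fs,\fs]$. Thus~$\kappa(z_r)=0$, and~$|a_r|=|\gamma(z_r)|\leq\|\gamma\|$ for all~$r$. As all~$t$ exceed one, this forces all~$\lambda_t$ to vanish.
\end{proof}

\subsection{The main theorem and application to Schatten ideals}

\begin{theorem}\label{thm:main}
Let~$J$ be a separable normed ideal. In each of the three types,
\[
H_c^\bullet(\fg_J)=\Lambda(\theta_m:m\text{ admissible},\ J\subset\cS_m)\oplus N_J^\bullet.
\]
\begin{itemize}
\item[i)] If~$J=\cS_1$ or~$J=\cK$, then~$N_J^\bullet=0$.
\item[ii)] For every other~$J$, we have~$N_J^0=N_J^1=0$. For all~$k\geq2$, the space~$N_J^k$ has dimension~$2^{\aleph_0}$ and~$H_c^k(\fg_J)$ is not Hausdorff.
\end{itemize}
\end{theorem}

\begin{proof}
The decomposition and i) follow from Propositions~\ref{prop:invariants} and~\ref{prop:split} and Theorem~\ref{thm:trace}. There are no nonzero coboundaries in degrees zero and one, so~$N_J^0=N_J^1=0$. The rest follows from Proposition~\ref{prop:nonclosed}, since a separable Banach space carries at most~$2^{\aleph_0}$ bounded multilinear forms.
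\end{proof}

\begin{corollary}
Let~$1\leq p<\infty$. Then~$H_c^\bullet(\fg_{\cS_p})/N_{\cS_p}^\bullet$ is the exterior algebra on the~$\theta_m$ with~$m\geq p$ admissible. For any given~$k\geq2$, the space~$H_c^k(\fg_{\cS_p})$ is finite-dimensional if and only if~$p=1$.
\end{corollary}

\section{Lie algebras of bounded operators}
\label{sec:bounded}

\subsection{Preliminaries and definitions}

The algebra~$\fg_\infty$ is not dense in~$\fg(\cH)$, so we need another method. It uses only the isomorphism~$\cH\cong\cH\oplus\cH$.

\begin{definition}
A unital Banach algebra~$A$ is \emph{dyadic} if it contains elements~$s_1,s_2,t_1,t_2$ with
\[
t_is_j=\delta_{ij},\qquad s_1t_1+s_2t_2=1,
\]
such that the endomorphism~$\psi(x):=s_1xt_1+s_2xt_2$ has uniformly bounded powers. A \emph{transposition} of~$A$ is a bounded linear anti-automorphism~$\tau$ with~$\tau^2=\id$ and~$\tau s_i=t_i$. A \emph{dyadic Lie algebra} is either a dyadic algebra~$A$ with the commutator bracket, or the subalgebra~$\{x\in A:\tau x=-x\}$ for a transposition~$\tau$.
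\end{definition}

\begin{example}\label{ex:dyadic}
\leavevmode
\begin{itemize}
\item[i)] The algebras~$\fg(\cH)$ are dyadic, with~$s_1e_{\pm i}=e_{\pm(2i-1)}$, $s_2e_{\pm i}=e_{\pm2i}$ and~$t_j=s_j^*$. So are their Calkin quotients~$\fg(\cH)/\fg_\cK$.
\item[ii)] A unital~$C^*$-algebra is dyadic if it contains two isometries whose range projections add up to one. This includes properly infinite von Neumann algebras and finite direct sums of Calkin algebras.
\item[iii)] If a Banach space~$X$ is isometric to~$X\oplus_pX$ for some~$1\leq p\leq\infty$, then~$B(X)$ is dyadic. This includes~$X=\ell^p$, $L^p[0,1]$ and~$c_0$.
\end{itemize}
In all these cases~$\psi$ is a contraction.
\end{example}

\subsection{Stability and vanishing}

Fix a dyadic Lie algebra~$\fa\subset A$ and a Banach space~$W$ with trivial action. Besides~$\psi$, we have the endomorphisms~$j_1(x):=s_1xt_1$ and~$j_2(x):=s_2xt_2$ of~$\fa$.

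The next lemma is the stability argument of \cite{LQ} and \cite{LP}. As observed in \cite{Mias} for Fr\'echet algebras, it survives completion because the invariant theory takes place in a finite-dimensional tensor factor.

\begin{lemma}\label{lem:stability}
The map~$j_1^*$ is bijective on~$H_c^k(\fa;W)$ for all~$k$.
\end{lemma}

\begin{proof}
For a word~$\mu=\mu_1\cdots\mu_r$ in the letters~$1,2$, put~$s_\mu:=s_{\mu_1}\cdots s_{\mu_r}$ and~$t_\mu:=t_{\mu_r}\cdots t_{\mu_1}$. Let~$n=2^r$, and index the matrix units of~$M_n=M_n(\C)$ by pairs of words of length~$r$. Then
\[
\Phi_n:M_n\otimes A\to A,\qquad E_{\mu\nu}\otimes x\mapsto s_\mu xt_\nu
\]
is an isomorphism of Banach algebras. If a transposition~$\tau$ is given, it corresponds to the tensor product of the matrix transpose with~$\tau$. Put~$\fa_n:=\Phi_n^{-1}(\fa)$. Under~$\Phi_n$ and~$\Phi_{2n}$, the map~$j_1$ becomes the corner inclusion~$\fa_n\to\fa_{2n}$.

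The algebra~$\fa_n$ contains~$\mathfrak{so}(n)\otimes1$. By Lemma~\ref{lem:average}, its cohomology is calculated by the~$SO(n)$-invariant cochains. It therefore suffices to show that the restriction
\begin{equation}\label{eq:stab}
C^i(\fa_{2n};W)^{SO(2n)}\to C^i(\fa_n;W)^{SO(n)}
\end{equation}
is bijective when~$n>2i$, and then to choose~$n>2k+2$.

Let~$\Mult_i(A;W)$ be the space of bounded~$i$-linear maps~$A^i\to W$. We can identify~$C^i(\fa_n;W)$ with the subspace of
\[
(M_n^{\otimes i})^*\otimes\Mult_i(A;W)
\]
on which a finite group acts by a sign character. This group permutes the arguments and, if~$\tau$ is given, also transposes them individually. Its action commutes with~$SO(n)$ and with restriction to the corner. By Proposition~\ref{prop:weyl} ii), the restriction
\[
\bigl((M_{2n}^{\otimes i})^*\bigr)^{SO(2n)}\to\bigl((M_n^{\otimes i})^*\bigr)^{SO(n)}
\]
is bijective for~$n>2i$, since it matches the two bases indexed by the perfect matchings of~$2i$ indices. Hence~\eqref{eq:stab} is bijective.
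\end{proof}

\begin{lemma}\label{lem:identity}
Both~$j_1^*$ and~$j_2^*$ are the identity on~$H_c^k(\fa;W)$.
\end{lemma}

\begin{proof}
Let~$\mathcal U$ be the group of invertible~$u\in A$, subject to~$\tau u=u^{-1}$ if a transposition is given. For a smooth path~$u_t$ in~$\mathcal U$, we have~$u_t^{-1}\dot u_t\in\fa$. So by~\eqref{eq:cartan}, the endpoint of such a path starting at~$1$ acts trivially on cohomology. The rotations
\[
R_t:=\cos t+(s_2t_1-s_1t_2)\sin t
\]
lie in~$\mathcal U$, and~$j_2=\Ad(R_{\pi/2})\circ j_1$. Hence~$j_2^*=j_1^*$.

The element~$u:=s_{11}t_1+s_{12}t_{21}+s_2t_{22}$ lies in~$\mathcal U$, with inverse~$s_1t_{11}+s_{21}t_{12}+s_{22}t_2$. It satisfies~$\Ad(u)\circ j_1=j_1^2$. Put~$\hat u:=j_1(u)+s_2t_2$. The path~$\hat uR_t\hat u^{-1}R_t^{-1}$, $0\leq t\leq\pi/2$, joins~$1$ to~$v:=j_1(u)+j_2(u^{-1})$ inside~$\mathcal U$, and
\[
\Ad(v)\circ j_1^2=j_1\circ\Ad(u)\circ j_1=j_1^3.
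\]
Thus~$(j_1^*)^2=(j_1^*)^3$, and Lemma~\ref{lem:stability} gives~$j_1^*=\id$.
\end{proof}

\begin{theorem}\label{thm:dyadic}
Let~$\fa$ be a dyadic Lie algebra and~$W$ a Banach space with trivial action. Then~$H_c^k(\fa;W)=0$ for all~$k\geq1$.
\end{theorem}

\begin{proof}
We use induction on~$k$, for all~$W$ at once. The complex~$C^\bullet(\fa\oplus\fa;W)$ is the total complex of the double complex~$C^i(\fa;C^l(\fa;W))$, in which all coefficients are trivial. Let~$D^\bullet$ be the direct summand on which~$i,l\geq1$. Filter it by~$l$. The degree~$k$ cohomology of the graded pieces is
\[
H_c^{k-l}(\fa;C^l(\fa;W)),\qquad1\leq l\leq k-1.
\]
These groups vanish by induction, so~$H^k(D^\bullet)=0$. For~$k=1$ this is immediate, as~$D^1=0$.

Let~$\omega$ be a~$k$-cocycle. Its pullback along the homomorphism~$(x,y)\mapsto j_1(x)+j_2(y)$ is the sum of~$j_1^*\omega$ on the first summand, $j_2^*\omega$ on the second, and a cocycle in~$D^k$. Restricting to the diagonal and using Lemma~\ref{lem:identity}, we obtain
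\[
\psi^*[\omega]=j_1^*[\omega]+j_2^*[\omega]=2[\omega].
\]
On the other hand, $\psi^*$ has bounded powers on each Banach space~$C^i(\fa;W)$. The Neumann series shows that~$2-\psi^*$ is an automorphism of the cochain complex. Since it induces zero on~$H_c^k(\fa;W)$, this group vanishes.
\end{proof}

\begin{corollary}
The continuous cohomology of every Lie algebra in Example~\ref{ex:dyadic}, and in particular of~$\fg(\cH)$, vanishes in all positive degrees.
\end{corollary}

\begin{remark}
Isometries with orthogonal ranges are also the basis of the vanishing theorem of Christensen and Sinclair for Hochschild cohomology \cite{CS}. Allowing arbitrary~$W$ in the induction takes the place of a K\"unneth theorem, which is not available for general complexes of Banach spaces.
\end{remark}

\section{The restricted Lie algebras}
\label{sec:res}

\subsection{Preliminaries and definitions}

Let~$\cH_\pm$ be the closed span of the~$e_{\pm i}$ with~$i>0$. Let~$\varepsilon$ act on~$\cH_\pm$ by~$\pm1$.

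\begin{definition}
For a separable normed ideal~$J$, the \emph{restricted Lie algebra} is
\[
\fg_{\res,J}:=\{x\in\fg(\cH):[\varepsilon,x]\in J\}=\fk\oplus\fp.
\]
Here~$\fk$ consists of the elements commuting with~$\varepsilon$ and carries the operator norm, while~$\fp$ consists of those anticommuting with~$\varepsilon$ and carries the norm of~$J$. We write~$x=x^\fk+x^\fp$ accordingly.
\end{definition}

The case~$J=\cS_2$ is the one used in \cite{PS}. For even~$m\geq2$, put
\[
c_m(x_1,\dots,x_m):=\sum_{\sigma\in\Sigma_m}\sgn(\sigma)\tr(\varepsilon\,x^\fp_{\sigma(1)}\cdots x^\fp_{\sigma(m)}).
\]
If~$J\subset\cS_m$, this is a bounded~$\fk$-invariant form which vanishes when an argument lies in~$\fk$. Since~$[\fp,\fp]\subset\fk$, it is a cocycle.

Set~$\fh:=\fk\cap\cK$ and~$\fq:=\fk/\fh$. In the linear type~$\fk=B(\cH_+)\oplus B(\cH_-)$, and in the other types~$\fk\cong B(\cH_+)$. So~$\fq$ is a sum of one or two Calkin algebras. Likewise, $\fh_n:=\fh\cap\fg_n$ is a sum of one or two copies of~$\gl_n$, and~$\bigcup_n\fh_n$ is dense in~$\fh$. As an~$\fh$-module,
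\[
\fg_{\res,J}/\fh=\fq\oplus\fp,
\]
with trivial action on~$\fq$. Let~$V^p$ be the~$\fh$-module of bounded alternating~$p$-forms on this quotient.

\subsection{A uniform Whitehead lemma}

\begin{proposition}\label{prop:whitehead}
We have~$H_c^q(\fh;V^p)=0$ for all~$p\geq0$ and~$q\geq1$.
\end{proposition}

\begin{proof}
Let~$\rho$ denote the action on~$V^p$, and fix~$n>2p$. Define
\[
\Omega:=\frac1n\sum\rho(E_{ab})\rho(E_{ba}),\qquad h:=\frac1n\sum\rho(E_{ab})\,\iota_{E_{ba}},
\]
where the sums run over the matrix units of each copy of~$\gl_n$ in~$\fh_n$. The Casimir operator~$\Omega$ commutes with~$\fh_n$, and as in the usual proof of Whitehead's lemma,
\[
dh+hd=\Omega\qquad\text{on }C^\bullet(\fh_n;V^p).
\]
Now~$\frac1n\sum_{a,b}E_{ab}\otimes E_{ba}=\int_{U(n)}u\otimes u^*\,du$, the standard approximate diagonal of the compact operators in the sense of \cite{Johnson}. Each~$u\in U(n)$, viewed as an element of~$\gl_n\subset\fh$, has norm one. Hence~$\|\Omega\|$ and~$\|h\|$ are bounded independently of~$n$.

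Decomposing operators into blocks for~$\cH=\cH_n\oplus\cH_n^\perp$ shows that~$V^p$ is a finite sum of isotypic~$\fh_n$-modules. For each copy of~$\gl_n$, their highest weights~$\lambda\in\mathbb Z^n$ satisfy~$\sum_i|\lambda_i|\leq2p$. The number of such weights is bounded in terms of~$p$. The contribution of~$\lambda$ to the eigenvalue of~$\Omega$ is
\[
\frac1n\Bigl(\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j)\Bigr).
\]
If~$\lambda\neq0$, then~$\lambda$ is not constant, because~$n>2p$. The second sum is then at least~$n-1$, so the contribution is at least one.

Thus the nonzero eigenvalues~$\kappa_1,\dots,\kappa_s$ of~$\Omega$ are at least one, and~$s$ is bounded in terms of~$p$. The projection onto the~$\fh_n$-invariants is
\[
\Pi=\prod_i(1-\Omega/\kappa_i)=1-f(\Omega)\Omega,
\]
where~$f$ is a polynomial whose degree and coefficients are bounded independently of~$n$.

Let~$\omega\in C^q(\fh;V^p)$ be a cocycle and~$\omega_n$ its restriction to~$\fh_n$. Then
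\[
\omega_n=\Pi\omega_n+d\bigl(f(\Omega)h\omega_n\bigr).
\]
The cocycle~$\Pi\omega_n$ takes values in a trivial module. Applying Lemma~\ref{lem:average} ii) to it with~$R=\pi$, we obtain
\[
\omega_n=\alpha_n+d\gamma_n,
\]
where~$\|\alpha_n\|$ and~$\|\gamma_n\|$ are bounded independently of~$n$, and~$\alpha_n$ is invariant under the adjoint action on its~$q$ arguments.

Evaluate on fixed elements of~$\bigcup_n\fh_n$ and of~$\fq\oplus\fp$, and pass to the limit along a free ultrafilter. The limits extend by continuity to~$\alpha\in C^q(\fh;V^p)$ and~$\gamma\in C^{q-1}(\fh;V^p)$, and~$\omega=\alpha+d\gamma$.

For fixed arguments in~$\fq\oplus\fp$, the form~$\alpha$ is a bounded invariant scalar form on one or two copies of~$\gl_\cK$. By Proposition~\ref{prop:invariants}, applied to one copy with the arguments in the other held fixed, it has no component of positive degree in either copy. As~$q\geq1$, we conclude that~$\alpha=0$.
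\end{proof}

\subsection{Calculation of the cohomology}

\begin{theorem}\label{thm:res}
For every separable normed ideal~$J$ and each of the three types,
\[
H_c^\bullet(\fg_{\res,J})=\C[c_m: m\geq2,\ m+1\text{ admissible},\ J\subset\cS_m].
\]
\end{theorem}

\begin{proof}
We use the Hochschild--Serre filtration for the subalgebra~$\fh$ \cite{HS}. Let~$F^pC^{p+q}$ consist of the~$(p+q)$-cochains of~$\fg_{\res,J}$ which vanish when~$q+1$ arguments lie in~$\fh$. Restricting the first~$q$ arguments to~$\fh$ gives a chain map
\[
r_p:F^pC^{p+q}\to C^q(\fh;V^p)
\]
with kernel~$F^{p+1}C^{p+q}$. As~$\fh$ is not complemented, surjectivity of~$r_p$ needs an argument.

Put~$\pi_n(x):=P_nx^\fk P_n\in\fh$. Given~$f\in C^q(\fh;V^p)$, define
\[
\omega_n(x_1,\dots,x_{p+q}):=\sum_\sigma\sgn(\sigma)\,f(\pi_nx_{\sigma(1)},\dots,\pi_nx_{\sigma(q)})(x_{\sigma(q+1)},\dots,x_{\sigma(p+q)}),
\]
where~$\sigma$ runs over the~$(q,p)$-shuffles. These cochains form a bounded sequence in~$F^pC^{p+q}$. Since~$\pi_n$ converges pointwise to the identity on~$\fh$, the sequence~$r_p\omega_n$ converges pointwise to~$f$. Any pointwise cluster point of the~$\omega_n$ is therefore a preimage of~$f$.

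Hence the first page of the spectral sequence is~$H_c^q(\fh;V^p)$. By Proposition~\ref{prop:whitehead}, the inclusion of the relative complex~$(V^\bullet)^\fh$ into~$C^\bullet(\fg_{\res,J})$ is a quasi-isomorphism.

It remains to describe this relative complex. By Proposition~\ref{prop:classical} iii), the invariant forms on~$\fp\cap\fg_\infty$ are the polynomials in the~$c_m$ with~$m+1$ admissible. The block sum preserves~$\fp$, and the~$c_m$ are primitive for it. The proof of Proposition~\ref{prop:invariants} thus applies with~$c_m$ in place of~$\theta_m$. It shows that the bounded~$\fh$-invariant forms on~$\fp$ make up the polynomial algebra~$R^\bullet$ in the statement of the theorem.

Each~$R^p$ is finite-dimensional, and~$\fh$ acts trivially on~$\fq$. So multiplication of forms is an isomorphism
\[
C^\bullet(\fq)\otimes R^\bullet\to(V^\bullet)^\fh.
\]
It is a chain map for the differential~$d\otimes1$, because the projection~$\fg_{\res,J}\to\fq$ is a homomorphism and the~$c_m$ are cocycles. Finally, $H_c^\bullet(\fq)=\C$ by Theorem~\ref{thm:dyadic}.
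\end{proof}

\section{Comments and further outlook}
\label{sec:comments}

Firstly, all results pass to real forms, such as the algebras of skew-Hermitian operators. The cochain complex of a complexification is the complexification of the real cochain complex.

Secondly, one can compare our answers with the topology of the corresponding groups. The group of invertible operators in~$1+J$ has the homotopy type of~$U(\infty)$ for every~$J$ considered here \cite{Palais}. By Theorem~\ref{thm:main}, its cohomology ring agrees with that of its Lie algebra only for the trace class. The rings also agree for~$\gl(\cH)$, whose group is contractible \cite{Kuiper}, and for~$\gl_{\res,\cS_2}$, whose connected group has the homotopy type of~$BU$ \cite{PS}.

Lastly, we mention the limits of the results. We have identified~$N_J^k$ as a weak closure of zero and found its dimension, but we give no normal form for its elements. Nonseparable ideals other than~$B(\cH)$ are not covered. Neither are finite von Neumann algebras, whose traces prevent them from being dyadic.

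\section{Proof of Theorem~\ref{thm:trace}}
\label{sec:trace}

The property of the trace class that we need is~$\cS_1=\cH\hotimes\cH^*$, where~$\hotimes$ is the completed projective tensor product. It turns bounded cochains into bounded multilinear forms on the Hilbert space itself. We filter these by the number of arguments outside a fixed finite-dimensional subspace. The graded complex can then be calculated in finite dimensions.

Fix~$n$, and write~$\fg:=\fg_{\cS_1}$, $E:=\cH_n$ and~$U:=\cH_n^\perp$. The block decomposition for~$\cH=E\oplus U$ gives a topological direct sum
\[
\fg=\fg^0\oplus\fg^1\oplus\fg^2,
\]
where~$\fg^0=\fg_n$, the space~$\fg^1$ consists of the off-diagonal blocks, and~$\fg^2=(1-P_n)\fg(1-P_n)$. We call the upper index the \emph{weight}.

The bracket is the sum of a part which preserves the weight and a part which lowers it by two. The first part consists of the action of~$\fg^0$ and the component~$\fg^1\times\fg^1\to\fg^2$. It defines a graded Lie algebra~$\fg_n\ltimes\fn(U)$, where~$\fn(U)=\fg^1\oplus\fg^2$ is two-step nilpotent and~$\fg_n$ acts trivially on~$\fg^2$.

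In the linear type, we identify~$U^*$ linearly with~$U$ by means of the basis. Then
\[
\fg^1=(U\otimes E^*)\oplus(E\otimes U),\qquad\fg^2=U\hotimes U,\qquad[u\otimes\lambda,e\otimes u']=\lambda(e)\,u\otimes u',
\]
and each of the two summands of~$\fg^1$ is abelian.

In the other types, we identify~$\xi\otimes\eta$ with the operator~$b_\pm(\eta,\cdot)\xi$, so that~$\tau(\xi\otimes\eta)=\pm\eta\otimes\xi$. Then~$\fg^1\cong E\otimes U$. The space~$\fg^2$ is the antisymmetric part of~$U\hotimes U$ in the orthogonal type and the symmetric part in the symplectic type. Up to a global sign,
\[
[e\otimes u,e'\otimes u']=b_\pm(e,e')\,(u\otimes u'\mp u'\otimes u).
\]

These formulas involve no pairing on~$U$. They therefore define a Banach--Lie algebra~$\fg_n\ltimes\fn(X)$ for every Banach space~$X$. Let~$(C_w^\bullet(X),d_0)$ be the part of weight~$w$ of its cochain complex.

The finite-dimensional case of the required vanishing can be read off from Kostant's theorem \cite{Kostant}. We give a direct argument.

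\begin{lemma}\label{lem:finite}
If~$X$ is finite-dimensional, $w>0$ and~$k\leq2n-2$, then~$H^k(C_w^\bullet(X))=0$.
\end{lemma}

\begin{proof}
Write~$\fn(X)=\fn^1\oplus\fn^2$. The reductive algebra~$\fg_n$ acts semisimply on~$\fn(X)$. So the Hochschild--Serre spectral sequence of this ideal has second page
\[
H^\bullet(\fg_n)\otimes H^\bullet\bigl(C^\bullet(\fn(X))^{\fg_n}\bigr).
\]
It suffices to show that the second factor has no part of positive weight in degrees at most~$2n-2$. We have
\[
C^\bullet(\fn(X))^{\fg_n}=\Lambda^\bullet(\fn^2)^*\otimes\bigl(\Lambda^\bullet(\fn^1)^*\bigr)^{\fg_n}.
\]
The differential vanishes on~$(\fn^1)^*$ and maps~$(\fn^2)^*$ to invariant two-forms on~$\fn^1$. Multiplying these two-forms gives maps
\begin{equation}\label{eq:sym}
\Sym^j(\fn^2)^*\to\bigl(\Lambda^{2j}(\fn^1)^*\bigr)^{\fg_n}.
\end{equation}

By Proposition~\ref{prop:weyl}, there are no invariants of odd degree below~$\dim E=2n$. For~$2j<2n$, the invariants in the variables from~$E$ and~$E^*$ have a basis of complete pairings, which are permuted transitively, up to sign, by the permutations of the arguments. An invariant alternating form is thus freely determined by the coefficient of one pairing, subject to the symmetries of that pairing. This coefficient is a form in~$2j$ variables from~$X$. It is symmetric under interchange of pairs. Within each pair it is unconstrained, antisymmetric or symmetric in the linear, orthogonal or symplectic type, respectively. Hence~\eqref{eq:sym} is bijective for~$2j<2n$.

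Consequently, in degrees below~$2n$ the complex agrees with the Koszul complex
\[
\Lambda^\bullet(\fn^2)^*\otimes\Sym^\bullet(\fn^2)^*,
\]
which is exact in positive weight.
\end{proof}

\begin{lemma}\label{lem:banach}
Lemma~\ref{lem:finite} holds for every Banach space~$X$.
\end{lemma}

\begin{proof}
Let~$\Mult_w(X)$ be the space of bounded~$w$-linear forms on~$X$, viewed as a module over~$\C[\Sigma_w]$. Fix the weights of the~$k$ arguments of a cochain in~$C_w^k(X)$, and fix basis vectors in their finite-dimensional factors. By the universal property of~$\hotimes$, what remains is an element of~$\Mult_w(X)$. So a cochain is a finite family of elements of~$\Mult_w(X)$. This family is subject only to alternation and to the symmetry conditions in the arguments of weight two.

These conditions express~$C_w^k(X)$ as the image of an idempotent matrix over~$\C[\Sigma_w]$, acting on a finite direct sum of copies of~$\Mult_w(X)$. By the formulas for the bracket, $d_0$ only permutes the variables from~$X$ and applies linear maps to the finite-dimensional factors. It is therefore also given by a matrix over~$\C[\Sigma_w]$. None of these matrices depends on~$X$. Hence
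\[
C_w^\bullet(X)\cong L_w^\bullet\otimes_{\C[\Sigma_w]}\Mult_w(X)
\]
for a fixed sequence~$L_w^\bullet$ of finite-dimensional right modules and module maps.

The module~$\Mult_w(\C^w)$ contains every irreducible representation of~$\Sigma_w$. So Lemma~\ref{lem:finite}, applied to~$X=\C^w$, shows that~$L_w^\bullet$ is a complex which is exact in degrees at most~$2n-2$. Since~$\C[\Sigma_w]$ is semisimple, tensoring with any module preserves this exactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
We have~$C^k(\fg)=\bigoplus_{w=0}^{2k}C_w^k(U)$. The differential is~$d_0$ plus a term which raises the weight by two. Restriction to~$\fg_n$ is surjective on cochains, and its kernel is the subcomplex
\[
K^\bullet=\bigoplus_{w>0}C_w^\bullet(U).
\]
The filtration of~$K^\bullet$ by weight is finite in each degree. By Lemma~\ref{lem:banach}, its graded pieces are exact in degrees~$k\leq2n-2$. Thus~$H^k(K^\bullet)=0$ in this range, and the long exact sequence shows that~$H_c^k(\fg)\to H^k(\fg_n)$ is injective.
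\end{proof}

\appendix

\section{Finite-dimensional invariant theory}
\label{app}

We state here the classical results used above. The first is the multilinear form of the fundamental theorems of invariant theory.

\begin{proposition}[\cite{Weyl}]\label{prop:weyl}
Let~$E$ be a vector space of finite dimension~$N$.
\begin{itemize}
\item[i)] The space~$E^{\otimes i}\otimes(E^*)^{\otimes j}$ has no nonzero~$\gl(E)$-invariants if~$i\neq j$. If~$i=j\leq N$, the complete pairings of the factors~$E$ with the factors~$E^*$ form a basis of the invariants.
\item[ii)] Let~$b$ be a nondegenerate symmetric or alternating form on~$E$, let~$\fs$ be the Lie algebra preserving it, and let~$i<N$. If~$i$ is odd, there are no nonzero~$\fs$-invariant~$i$-linear forms on~$E$. If~$i$ is even, these forms have a basis indexed by the perfect matchings of~$\{1,\dots,i\}$, given by the products of~$b$ over the matched pairs.
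\end{itemize}
\end{proposition}

The second describes the cohomology of the compact classical groups and of the symmetric spaces~$U(2n)/(U(n)\times U(n))$, $SO(2n)/U(n)$ and~$Sp(n)/U(n)$ in the stable range.

\begin{proposition}[\cite{CE}, \cite{GHV}]\label{prop:classical}
\leavevmode
\begin{itemize}
\item[i)] Invariant alternating forms on~$\fg_n$ are cocycles, and every class in~$H^\bullet(\fg_n)$ contains exactly one of them.
\item[ii)] The invariant alternating forms on~$\fg_\infty$ make up the exterior algebra on the~$\theta_m$ with~$m$ admissible.
\item[iii)] The alternating forms on~$\fp\cap\fg_\infty$ which are invariant under~$\fk\cap\fg_\infty$ make up the polynomial algebra on the~$c_m$ with~$m\geq2$ and~$m+1$ admissible.
\end{itemize}
\end{proposition}

\end{document}
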